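\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\noindent\textbf{Proof}:~}{\hfill$\Box$\par\medskip}
\newcommand{\col}{\operatorname{col}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{Global finite-dimensional observer-based boundary control of parabolic PDEs with superlinear absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global results on finite-dimensional observer-based boundary control of semilinear parabolic PDEs rely on a global Lipschitz condition, which excludes the Allen--Cahn equation. This paper treats equations with superlinear absorption and any number of unstable modes and equilibria. For the 1D equation with one saturated Neumann input and one boundary measurement, we give a necessary and sufficient condition for global stabilizability of a steady state. It is checked by shooting for a second-order ODE. If it fails, some initial states cannot be brought to the target by any admissible control. If it holds, a smooth time-invariant finite-dimensional output feedback yields global $L^2$ exponential convergence with any prescribed rate. The controller consists of a modal observer, scheduled along a path of steady states, and two scalar ODEs that drive the schedule. A reduced-order closed-loop system provides one observer dimension for the whole path. The same design globally stabilizes the Allen--Cahn equation on every smooth bounded domain, in any dimension, under Robin actuation.
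\end{abstract}
\end{frontmatter}

\section{Introduction}
Modal decomposition has been used since the 1980s to design finite-dimensional compensators for linear parabolic PDEs \cite{Balas,Curtain}. Verifiable conditions on the observer dimension $N$ were obtained in \cite{KF20,LP22}. Katz and Fridman \cite{KF} then identified the structure behind these conditions. If the gains act on a fixed number $N_0$ of modes, the estimation errors of the modes $N_0+1,\dots,N$ decouple and can be given a large weight in the Lyapunov function. What remains is a reduced-order system, whose slow part does not depend on $N$ and whose coupling with the fast tail vanishes as $N\to\infty$.

For semilinear equations, global versions of this method were developed in \cite{KF22,SF25,WF25}. They require a globally Lipschitz nonlinearity and bound its Lipschitz constant. The multidimensional design of \cite{LZHP} also assumes a global Lipschitz condition, and the boundary state feedbacks of \cite{KK19} assume linear growth.

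Many standard models, such as the Allen--Cahn (Chafee--Infante) and Nagumo equations, have a superlinear absorbing term. Global or semiglobal stabilization is known for such equations when sufficiently many actuators are spread over the domain \cite{AT14,Rod}. For boundary control, local rapid stabilization by state feedback was proved in \cite{XZ25}, where the dissipativity of the free equation is used to pass to global statements (see also \cite{XXZ26} for quantitative estimates). Absorption limits the effect of a boundary input, however large it is, and a stable equilibrium that competes with the target may be impossible to leave. Coron and Tr\'elat \cite{CT04} showed how to move between steady states in the same connected component of the set of steady states, and found obstructions between different components. Open-loop strategies and barriers for monostable and bistable equations were studied in \cite{PTZ,RZ}. To our knowledge, the following problem has remained open, even for state feedback: \emph{when can a steady state be globally stabilized from the boundary, if the free equation has arbitrarily many unstable modes and competing equilibria?}

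This paper solves the problem in one space dimension, by finite-dimensional output feedback. The results are as follows:
\begin{enumerate}
\item For $z_t=z_{xx}+f(x,z)$ with one Neumann input in $[U_-,U_+]$ and one boundary measurement, we obtain a \emph{necessary and sufficient condition} for global stabilizability (Theorem \ref{thm:1D}). It gives the exact saturation levels, and it shows that finite-dimensional output feedback can stabilize globally every target that open-loop controls can approach from all initial states.
\item The controller is \emph{smooth and time-invariant}, with no clock or switching (Theorem \ref{thm:main}). The decay rate is arbitrary, and the overshoot constant does not depend on the initial state of the PDE. The observer dimension is found from a scalar inequality, which is monotone in $N$.
\item The Allen--Cahn equation is globally stabilized \emph{in any dimension}, on any smooth bounded domain and for any reaction coefficient, by actuation on the boundary (Theorem \ref{thm:AC}).
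\end{enumerate}

The local analysis (Lemma \ref{lem:local}) is a parameter-dependent version of the reduced-order argument of \cite{KF}. Slow motion along steady states with scheduled gains is due to \cite{CT04}. The use of a constant boundary input to reach such a path appears, in open loop, in \cite{PTZ,RZ}. Supervisors that combine local and global controllers are known for ODEs in hybrid form \cite{PT11,ST07}. The new ingredient is a supervisor that moves the schedule slowly in all circumstances. It cannot destroy local tracking, and when tracking fails it sweeps the path until the comparison principle forces the state onto it.

\emph{Notations and preliminaries:} $\Omega\subset\mathbb R^d$, $d\ge1$, is a bounded connected open set with smooth boundary and outer normal derivative $\partial_n$. Smooth means $C^\infty$. The inner product and norm of $L^2(\Omega)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. A subscript $\Gamma\subset\partial\Omega$ refers to $L^2(\Gamma)$, with the counting measure if $d=1$. The Euclidean norm is $|\cdot|$, and $\|\cdot\|$ also denotes operator norms. We fix $c_\Omega$ such that
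\begin{equation}\label{trace}
\|w\|_{\partial\Omega}^2\le c_\Omega\|w\|\,\|w\|_{H^1},\qquad w\in H^1(\Omega).
\end{equation}
Two classical facts will be used, with a constant $\beta\ge0$.

\smallskip\noindent
\textbf{(F1)} \cite{LSU,Nittka}. For $z_0\in C(\bar\Omega)$ and bounded measurable $F,u$, the problem $z_t=\Delta z+F$, $\partial_nz+\beta z=u$, $z(\cdot,0)=z_0$ has a unique weak solution $z\in C(\bar\Omega\times[0,T])\cap L^2(0,T;H^1)$, and $z_t\in L^2(0,T;(H^1)')$. For $T\le1$, the contribution of $F$ and $u$ to $z$ is bounded by $C\sqrt T(\sup|F|+\sup|u|)$. For $\tau>0$, a H\"older norm of $z$ on $\bar\Omega\times[\tau,T]$ is bounded in terms of $\tau$, $T$ and the suprema of $|z_0|,|F|,|u|$. Bounded weak sub- and supersolutions of the corresponding semilinear problems obey the comparison principle.

\smallskip\noindent
\textbf{(F2)} \cite{SS87}. Let $w$ be a bounded weak solution of $w_t=\Delta w+gw$, $\partial_nw+\beta w=0$ for $t\in(0,1)$, with $g\in L^\infty(\Omega\times(0,1))$. If $w=0$ on $\Gamma\times(0,1)$, where $\Gamma\ne\emptyset$ is open in $\partial\Omega$, then $w\equiv0$. (Extend $w$ by zero across $\Gamma$ and apply unique continuation.) In particular, no eigenfunction of $\Delta+g(x)$ with this boundary condition vanishes on $\Gamma$.

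\section{Global $L^2$-stabilization along a path of steady states}\label{sec:path}
Let $\Gamma_c$ be a nonempty union of components of $\partial\Omega$, and let $\Gamma_o\ne\emptyset$ be open in $\partial\Omega$. We study the system
\begin{equation}\label{pde}
z_t=\Delta z+f(x,z)\ \text{ in }\Omega,\qquad
\partial_nz+\beta z=\begin{cases}u&\text{on }\Gamma_c,\\0&\text{on }\partial\Omega\setminus\Gamma_c,\end{cases}
\qquad y=z|_{\Gamma_o},
\end{equation}
with input $u$, measurement $y$ and initial state $z_0\in C(\bar\Omega)$. The function $f$ is smooth on $\bar\Omega\times\mathbb R$, and for some $k_0\ge0$, $k_1>0$, $m>1$ it satisfies
\begin{equation}\label{abs}
f(x,z)\operatorname{sign}z\le k_0-k_1|z|^m .
\end{equation}

Suppose that $|u|\le U$. Choose a smooth $\psi\ge0$ with $\partial_n\psi=1$, and $R_1>0$ with $k_1R_1^m\ge k_0+U\max|\Delta\psi|$. Put
\[
Z_0=R_1+U\psi,\qquad h(t)=(k_1(m-1)t)^{-1/(m-1)},\qquad Z=Z_0+h(1).
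\]
Since $\dot h=-k_1h^m$ and $(R_1+h)^m\ge R_1^m+h^m$, the function $Z_0+h(t+\tau)$ is a supersolution for every $\tau>0$, and its negative is a subsolution. Hence solutions are global, and for every $z_0$
\begin{equation}\label{univ}
|z(x,t)|\le Z(x),\qquad t\ge1 .
\end{equation}
For the same reason, steady states with $|u|\le U$ lie between $-Z_0$ and $Z_0$. Moreover, $Z$ is a stationary supersolution and $-Z$ is a stationary subsolution. So, for a smooth time-independent input with $|u|\le U$, the solution starting from $-Z$ increases and converges uniformly to a steady state \cite{Satt}. This limit lies below all steady states with that input, and is called \emph{minimal}. The \emph{maximal} steady state is obtained from $Z$.

The design rests on two assumptions, which will be verified in Section \ref{sec:crit}.

\smallskip\noindent
\textbf{(A1)} There are steady states $z_p$ with inputs $u_p$, $p\in[a,b]$, which are smooth in $(x,p)$. The target is $z_*=z_{p_*}$, where $a<p_*<b$. Let $g_p(x)=f_z(x,z_p(x))$. The operator $\Delta+g_p$ with $\partial_nw+\beta w=0$ has an orthonormal basis of real eigenfunctions $\phi_n(x,p)$, $n\ge1$, with eigenvalues $-\lambda_n(p)$. These are smooth in their arguments, and $\min_p\lambda_n(p)\to\infty$ as $n\to\infty$.

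\smallskip\noindent
\textbf{(A2)} The function $\underline\lambda(p)=\min_n\lambda_n(p)$ is positive at $a$ and $b$. We have $z_a<z_b$ on $\bar\Omega$, and $u_a<u_p<u_b$ on $\Gamma_c$ for $a<p<b$. The steady state $z_b$ is minimal for the input $u_b$, and $z_a$ is maximal for the input $u_a$.

\smallskip
From now on $U=\max\{\max|u_a|,\max|u_b|\}$. Let $z^\uparrow$ be the solution with input $u_b$ that starts from $-Z$, and let $z^\downarrow$ be the solution with input $u_a$ that starts from $Z$. By (A2),
\begin{equation}\label{updown}
z^\uparrow(\cdot,t)\to z_b,\qquad z^\downarrow(\cdot,t)\to z_a\qquad\text{uniformly as }t\to\infty .
\end{equation}

\subsection{Observer and controller design}
Fix a decay rate $\delta>0$ and let $\bar g=\max_{x,p}|g_p(x)|$. Take $N_0\ge1$ such that
\begin{equation}\label{N0}
\lambda_n(p)\ge2\delta+\bar g+3,\qquad n>N_0,\quad p\in[a,b].
\end{equation}
For $N>N_0$ define, suppressing the dependence on $p$,
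\[
A_0=\diag\{-\lambda_n\}_{n=1}^{N_0},\qquad B_0v=\col\{\langle v,\phi_n\rangle_{\Gamma_c}\}_{n=1}^{N_0},\qquad C_0\,\col\{x_n\}_{n=1}^{N_0}=\sum_{n=1}^{N_0}x_n\phi_n|_{\Gamma_o}.
\]
The operators $A_1,B_1,C_1$ are defined in the same way for $N_0<n\le N$.

We need gains that are smooth in $p$ and vanish near the ends of the path. They are obtained by interpolating Bass's formula \cite{Arm}. Take a constant $\gamma$ larger than $\delta+1$ and than all $\lambda_n(p)$ with $n\le N_0$. For $j\in\{c,o\}$ introduce the $N_0\times N_0$ matrices
\[
Q^j=\left[\frac{2\langle\phi_n,\phi_k\rangle_{\Gamma_j}}{2\gamma-\lambda_n-\lambda_k}\right]_{n,k},\qquad\text{so that}\qquad
x^TQ^jx=2\int_0^\infty\Big\|\sum_{n\le N_0}x_ne^{-(\gamma-\lambda_n)t}\phi_n\Big\|_{\Gamma_j}^2dt .
\]
If the integral is zero, then the terms with the same eigenvalue sum to zero on $\Gamma_j$, and $x=0$ by (F2). Thus $Q^j>0$. Let $\chi:[a,b]\to[0,1]$ be smooth, equal to $0$ near $a$ and $b$, and equal to $1$ near the compact set $\{p_*\}\cup\{\underline\lambda\le0\}$. Set
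\begin{equation}\label{gains}
Q^j_\chi=\chi Q^j+(1-\chi)I,\qquad K_0=-\chi B_0^*(Q^c_\chi)^{-1},\qquad L_0=\chi(Q^o_\chi)^{-1}C_0^* .
\end{equation}
Since $A_0Q^c+Q^cA_0=2B_0B_0^*-2\gamma Q^c$, we have
\[
(A_0+B_0K_0)Q^c_\chi+Q^c_\chi(A_0+B_0K_0)^T=-2\gamma\chi Q^c+2(1-\chi)A_0<0 .
\]
Here we used that $A_0<0$ wherever $\chi<1$. The dual identity holds for $A_0-L_0C_0$. Therefore, with the notations
\[
F_0=\begin{bmatrix}A_0+B_0K_0&L_0C_0\\0&A_0-L_0C_0\end{bmatrix},\qquad \mathcal L_0=\col\{L_0,-L_0\},\qquad \mathcal K_0=[K_0,\ 0],
\]
the matrix $F_0(p)$ is Hurwitz for all $p$, and the eigenvalues of $F_0(p_*)$ have real part $-\gamma$. We can choose a smooth $\mu:[a,b]\to(0,\delta+1]$ such that $\mu(p_*)=\delta+1$ and $F_0+\mu I$ is Hurwitz. Let $P_0(p)>0$ be the solution of
\[
P_0F_0+F_0^TP_0+2\mu P_0=-2I .
\]
It is smooth in $p$. The observer dimension $N>N_0$ is required to satisfy
\begin{equation}\label{Ncond}
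\Lambda_N^{1/2}\ge2c_\Omega\max_p\big(\|P_0\mathcal L_0\|+\|\mathcal K_0\|\big)^2,\qquad
\Lambda_N=\min_{p,\ n>N}\big(\lambda_n(p)+\bar g+1\big).
\end{equation}
The right-hand side of this inequality does not depend on $N$, whereas $\Lambda_N$ is nondecreasing and tends to infinity.

By (A2), there is $\bar v>0$ such that $u_a+\bar v\le u_p\le u_b-\bar v$ for $p\in\operatorname{supp}\chi$. Let $\sat_u$ and $\sat_y$ be smooth bounded $1$-Lipschitz functions, applied pointwise. We require $|\sat_u|\le\bar v$, $\sat_u(s)=s$ for $|s|\le\bar v/2$, and $\sat_y(s)=s$ for $|s|\le\max Z$. With $\tilde y=\sat_y(y)$ and $\hat z=\col\{\hat z^{N_0},\hat z^{N-N_0}\}\in\mathbb R^N$, the observer and the control law are
\begin{equation}\label{obs}
\begin{aligned}
\dot{\hat z}^{N_0}&=A_0\hat z^{N_0}+B_0v+L_0\big(\tilde y-z_p|_{\Gamma_o}-C_0\hat z^{N_0}-C_1\hat z^{N-N_0}\big),\\
\dot{\hat z}^{N-N_0}&=A_1\hat z^{N-N_0}+B_1v,\\
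u&=u_p+v,\qquad v=\sat_u(K_0\hat z^{N_0}).
\end{aligned}
\end{equation}
All coefficients are evaluated at $p=p(t)$. By construction $u_a\le u\le u_b$. So \eqref{univ} applies, and $\tilde y=y$ for $t\ge1$.

It remains to generate $p(t)$. Let $\Pi:\mathbb R\to[a,b]$ be smooth and $5$-periodic, with
\[
\Pi(0)=p_*,\qquad \Pi=b\ \text{ on }[1,2],\qquad \Pi=a\ \text{ on }[3,4].
\]
Put $\bar\Pi=\max|\Pi'|$ and $\nu=2(\delta+1)$. Given $\eta>0$, let $\alpha:\mathbb R\to[0,1]$ be smooth, with $\alpha=0$ on $(-\infty,\eta/2]$ and $\alpha=1$ on $[\eta,\infty)$. Given $\eps>0$, the supervisor is
\begin{equation}\label{sup}
\begin{aligned}
\dot\rho&=-\nu\rho+\|\tilde y-z_p\|_{\Gamma_o}^2+|\hat z|^2,\\
\dot\theta&=\eps\alpha(\rho)-\eps\big(1-\alpha(\rho)\big)\tanh(\nu\theta/\eps),\qquad p=\Pi(\theta).
\end{aligned}
\end{equation}
The variable $\rho$ records the recent tracking error. When it is large, $\theta$ grows and $p$ sweeps the path. When it is small, $\theta$ returns to zero. In all cases $|\dot p|\le\bar\Pi\eps$.

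The controller state is $\xi=\col\{\hat z,\rho,\theta\}\in\mathbb R^{N+2}$, and $(z,\xi)=(z_*,0)$ is an equilibrium of the closed loop. Local existence and uniqueness in $C(\bar\Omega)\times\mathbb R^{N+2}$ follow from (F1) by contraction. Solutions are global, because $u$, $v$, $\tilde y$ and $\dot\theta$ are bounded and the equations for $\hat z$ and $\rho$ are linear in these variables.

\subsection{Reduced-order closed-loop system}
In this subsection $p(t)$ is an arbitrary $C^1$ function with values in $[a,b]$. Denote
\[
w=z-z_p,\qquad w_n=\langle w,\phi_n\rangle,\qquad e_n=w_n-\hat z_n\ \ (n\le N),\qquad w^\perp=\sum_{n>N}w_n\phi_n,\qquad \zeta=w^\perp|_{\Gamma_o}.
\]
Split the vector of errors into $e^{N_0}$ and $e^{N-N_0}$, and let $X=\col\{\hat z^{N_0},e^{N_0}\}$. If $p$ is frozen, $f$ is linearized at $z_p$ and the saturations are removed, then \eqref{pde}, \eqref{obs} become
\begin{equation}\label{red}
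\begin{aligned}
\dot X&=F_0X+\mathcal L_0\big(\zeta+C_1e^{N-N_0}\big),&
\dot w_n&=-\lambda_nw_n+\langle\mathcal K_0X,\phi_n\rangle_{\Gamma_c},\quad n>N,\\
\dot e^{N-N_0}&=A_1e^{N-N_0},&
\dot{\hat z}^{N-N_0}&=A_1\hat z^{N-N_0}+B_1\mathcal K_0X .
\end{aligned}
\end{equation}
The first line is the reduced-order system of \cite{KF}. The error $e^{N-N_0}$ only drives it, and receives a large weight as in \cite{KF}. The state $\hat z^{N-N_0}$ is only driven by it, and receives a small weight. Thus we take
\begin{equation}\label{V}
\begin{gathered}
V=X^TP_0X+\|w^\perp\|^2+\omega_e|e^{N-N_0}|^2+\omega_z|\hat z^{N-N_0}|^2,\\
\omega_e=1+4\max_p\|P_0\mathcal L_0C_1\|^2,\qquad \omega_z=\big(1+8\max_p\|B_1\mathcal K_0\|^2\big)^{-1}.
\end{gathered}
\end{equation}
For $Y=(w,\hat z)$ write $|Y|^2=\|w\|^2+|\hat z|^2$ and $|Y|_1^2=\|w\|_{H^1}^2+|\hat z|^2$. Then $V$ is equivalent to $|Y|^2$, uniformly in $p$.

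\begin{lemma}\label{lem:local}
Let \eqref{Ncond} hold. There exist $V_0,c_0,c_1>0$, independent of $p(\cdot)$, such that every solution of \eqref{pde}, \eqref{obs} satisfies
\begin{equation}\label{Vdot}
\dot V+2\mu(p)V+c_0|Y|_1^2\le c_1\dot p^2
\end{equation}
for almost every $t\ge1$ at which $V\le2V_0$.
\end{lemma}
\begin{proof}
Put $D=\sum_{n>N}(\lambda_n+\bar g+1)w_n^2$. Then $D\ge\|w^\perp\|_{H^1}^2$ and $D\ge\Lambda_N\|w^\perp\|^2$, so \eqref{trace} gives
\begin{equation}\label{tail}
\|w^\perp\|_{\partial\Omega}^2\le c_\Omega\Lambda_N^{-1/2}D .
\end{equation}
By \eqref{N0}, $2(\lambda_n-\mu)\ge\lambda_n+\bar g+1\ge1$ for $n>N_0$. Hence the derivative $\mathcal DV$ of $V$ along \eqref{red} satisfies
\[
\begin{aligned}
\mathcal DV+2\mu V\le{}&-2|X|^2-D+2X^TP_0\mathcal L_0\zeta+2\langle\mathcal K_0X,w^\perp\rangle_{\Gamma_c}\\
&-\omega_e|e^{N-N_0}|^2+2X^TP_0\mathcal L_0C_1e^{N-N_0}
-\omega_z|\hat z^{N-N_0}|^2+2\omega_z(\hat z^{N-N_0})^TB_1\mathcal K_0X .
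\end{aligned}
\]
By \eqref{tail}, \eqref{Ncond} and Young's inequality, the two cross terms in the first line are together at most $|X|^2+D/2$. By \eqref{V}, the cross terms in the second line are at most $\frac14|X|^2+(\omega_e-1)|e^{N-N_0}|^2$ and $\frac14|X|^2+\frac12\omega_z|\hat z^{N-N_0}|^2$, respectively. The functions $\phi_1,\dots,\phi_N$ are bounded in $H^1$ uniformly in $p$. So, for some $c_0>0$,
\begin{equation}\label{frozen}
\mathcal DV+2\mu V\le-\tfrac12|X|^2-\tfrac12D-|e^{N-N_0}|^2-\tfrac12\omega_z|\hat z^{N-N_0}|^2\le-3c_0|Y|_1^2 .
\end{equation}

We return to the actual system. Let $t\ge1$, and let $V_0$ be so small that $V\le2V_0$ implies $|Y|\le1$ and $|K_0\hat z^{N_0}|\le\bar v/2$ on $\Gamma_c$. Then both saturations are inactive, and
\[
w_t=\Delta w+g_pw+r-\dot p\,\partial_pz_p,\qquad r=f(x,z)-f(x,z_p)-g_pw,
\]
with boundary input $\mathcal K_0X$. By \eqref{univ}, $w$ is bounded and $|r|\le Cw^2$. The function $V$ is the sum of $\|w\|^2$ and a quadratic form in $(w_1,\dots,w_N,\hat z)$ whose coefficients are smooth in $p$. Differentiating it, and also the functions $\phi_n(\cdot,p)$ in $w_n$, we obtain
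\[
\dot V\le\mathcal DV+C\int_\Omega|w|^3dx+C|Y|\,\|w\|^2+C|\dot p|\,|Y| .
\]
Boundedness of $w$, H\"older's inequality and the embedding $H^1\subset L^{4d/(2d-1)}$ give
\[
\int_\Omega|w|^3dx\le C\int_\Omega|w|^{2+1/d}dx\le C\|w\|^{1/d}\|w\|_{H^1}^2 .
\]
After decreasing $V_0$, the two cubic terms are together at most $c_0|Y|_1^2$. Finally, $C|\dot p|\,|Y|\le c_0|Y|_1^2+c_1\dot p^2$. Now \eqref{Vdot} follows from \eqref{frozen}.
\end{proof}

The next lemma shows that a small measured error places the state in the region where \eqref{Vdot} holds.

\begin{lemma}\label{lem:alarm}
There exist $\eps_1,\bar C,\eta_1>0$ such that the solutions of \eqref{pde}, \eqref{obs} with $|\dot p|\le\eps_1$ have the following properties.

(a) For every $R>0$ there are $C(R)$ and $T_0(R)\ge3$, independent of $z_0$ and $p(\cdot)$, such that $|\hat z(0)|\le R$ implies $|\hat z(t)|\le C(R)$ for $t\ge0$ and $|\hat z(t)|\le\bar C$ for $t\ge T_0(R)-1$.

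(b) If $t\ge3$, $|\hat z|\le\bar C$ on $[t-1,t]$ and $\int_{t-1}^t\big(\|y-z_p\|_{\Gamma_o}^2+|\hat z|^2\big)ds\le2e^\nu\eta_1$, then $V(t)\le V_0$.
\end{lemma}
\begin{proof}
(a) The observer has the form $\dot{\hat z}=H(p)\hat z+\sigma(t)$, where $\sigma$ is bounded by a fixed constant because of the saturations. The matrix $H$ is block triangular with Hurwitz diagonal blocks $A_0-L_0C_0$ and $A_1$. Let $P_1H+H^TP_1=-2I$. If $\eps_1\max_p\|P_1'\|\le1$, then
\[
\tfrac{d}{dt}\big(\hat z^TP_1\hat z\big)\le-|\hat z|^2+2\|P_1\|\,|\sigma|\,|\hat z| .
\]
This proves (a), with constants that remain valid when $\eps_1$ is decreased.

(b) Suppose that the claim fails for $\eps_1=\eta_1=1/j$ and all large $j$. Shift the corresponding time windows to $[0,1]$, and denote the solutions by $z^j,\hat z^j,p^j$. Along a subsequence, $p^j$ tends uniformly to a constant $\bar p$. The functions $\hat z^j$ are uniformly Lipschitz and tend to zero in $L^2(0,1)$, hence uniformly. So the inputs tend uniformly to $u_{\bar p}$.

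By \eqref{univ} and (F1), a further subsequence of $z^j$ converges uniformly on $\bar\Omega\times[0,1]$. The limit $\bar z$ solves \eqref{pde} with input $u_{\bar p}$, and $\bar z=z_{\bar p}$ on $\Gamma_o\times(0,1)$. The difference $\bar z-z_{\bar p}$ solves a linear equation with a bounded potential and homogeneous boundary conditions, so it vanishes by (F2). Therefore the values of $V$ at the end of the windows tend to zero. This contradicts $V>V_0$.
\end{proof}

\subsection{Global stability}
\begin{theorem}\label{thm:main}
Consider \eqref{pde} subject to \eqref{abs}, (A1) and (A2). Given $\delta>0$, let $N_0$ satisfy \eqref{N0}, let the gains be defined by \eqref{gains}, and let $N>N_0$ satisfy \eqref{Ncond}. Let $0<\eta\le\eta_1$. Then, for all sufficiently small $\eps>0$, the controller \eqref{obs}, \eqref{sup} keeps $u_a\le u\le u_b$ and has the following property. For every $R>0$ there is $M\ge1$ such that
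\begin{equation}\label{decay}
\|z(\cdot,t)-z_*\|+|\xi(t)|\le Me^{-\delta t}\big(\|z_0-z_*\|+|\xi(0)|\big),\qquad t\ge0,
\end{equation}
for all $z_0\in C(\bar\Omega)$ and all $|\xi(0)|\le R$. Condition \eqref{Ncond} holds for all large $N$, and it is preserved when $N$ is increased.
\end{theorem}
\begin{proof}
The input bounds and the statement on \eqref{Ncond} were established above. Let $\mu_0=\min\mu$ and $k=c_0/(1+c_\Omega)$. Choose $\eps$ so small that
\begin{equation}\label{eps1}
\bar\Pi\eps\le\eps_1,\qquad c_1\bar\Pi^2\eps^2\le\mu_0\min\{V_0,\ k\eta/2\},\qquad z^\uparrow(\cdot,1/\eps)\ge z_a,
\end{equation}
and that, at $p=a$,
\begin{equation}\label{eps2}
|Y|^2\le\|z^\downarrow(\cdot,1/\eps)-z_a\|^2+\bar C^2e^{-2\underline\lambda(a)/\eps}\quad\Longrightarrow\quad V\le V_0 .
\end{equation}
This is possible by \eqref{updown} and (A2). Fix $R$. In the rest of the proof, constants and times denoted by $C$ and $T$ (with indices) may depend on $R$ and on the controller, but not on $z_0$.

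\emph{Step 1: the state reaches the set $V\le V_0$.} Enlarge $T_0$ from Lemma \ref{lem:alarm} so that $Re^{-\nu T_0}\le\eta$. We claim that $V(t_1)\le V_0$ for some $t_1\in J=[T_0,T_0+8/\eps]$. For $t\ge T_0$, \eqref{sup} gives
\[
\rho(t)\ge-\eta+e^{-\nu}\int_{t-1}^t\big(\|y-z_p\|_{\Gamma_o}^2+|\hat z|^2\big)ds .
\]
If $\rho(t)\le\eta$ for some $t\in J$, the claim follows from Lemma \ref{lem:alarm}(b).

Otherwise $\dot\theta=\eps$ on $J$. Then $\theta$ increases by $8$, and crosses an interval $[5i+1,5i+4]$ with $i\in\mathbb Z$. While $\theta\in[5i+1,5i+2]$ we have $p=b$ and $\chi=0$, so $u=u_b$ for a time $1/\eps$. By \eqref{univ} and comparison, at the end of this stage
\[
z\ge z^\uparrow(\cdot,1/\eps)\ge z_a .
\]
The inequality $z\ge z_a$ persists, because $u\ge u_a$. While $\theta\in[5i+3,5i+4]$ we have $p=a$, $u=u_a$, $v=0$ and $L_0=0$. At the end $t_1$ of this stage,
\[
z_a\le z(\cdot,t_1)\le z^\downarrow(\cdot,1/\eps),\qquad |\hat z(t_1)|\le\bar Ce^{-\underline\lambda(a)/\eps}.
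\]
Hence $V(t_1)\le V_0$ by \eqref{eps2}.

\emph{Step 2: the sweep stops.} By \eqref{Vdot} and \eqref{eps1}, $\dot V\le-2\mu_0V+\mu_0V_0$ as long as $V\le2V_0$. Thus $V\le V_0$, and \eqref{Vdot} holds, for $t\ge t_1$. By \eqref{sup} and \eqref{trace},
\[
\tfrac d{dt}|\rho|\le-\nu|\rho|+(1+c_\Omega)|Y|_1^2\qquad\text{for almost every }t\ge1 .
\]
Since $\nu\ge2\mu$, the function $W=V+k|\rho|$ satisfies
\begin{equation}\label{Wdot}
\dot W+2\mu(p)W\le c_1\dot p^2\le\mu_0k\eta/2,\qquad t\ge t_1 .
\end{equation}
The signals $\tilde y$ and $\hat z$ are bounded independently of $z_0$, so $W(t_1)\le C$. Therefore there is $T_1\ge T_0+8/\eps$ such that $W\le k\eta/2$ for $t\ge T_1$. For these $t$ we have $\alpha(\rho)=0$, and
\begin{equation}\label{sinh}
\tfrac d{dt}\sinh(\nu\theta/\eps)=-\nu\sinh(\nu\theta/\eps).
\end{equation}

\emph{Step 3: exponential decay.} We have $|\theta(T_1)|\le R+\eps T_1$. By \eqref{sinh}, there is $T_2\ge T_1$ such that $|\theta|\le\eps/\nu$ and $\mu(p)\ge\delta$ for $t\ge T_2$. Using $s\le\sinh s\le2s$ on $[0,1]$, we obtain for $t\ge T_2$
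\[
|\theta(t)|\le2|\theta(T_2)|e^{-\nu(t-T_2)},\qquad|\dot p|\le\bar\Pi\nu|\theta| .
\]
Since $\nu>\delta$, integration of \eqref{Vdot} and \eqref{Wdot} yields
\[
V(t)\le C\big(V+\theta^2\big)(T_2)\,e^{-2\delta(t-T_2)},\qquad
|\rho(t)|\le C\big(V+\theta^2+|\rho|\big)(T_2)\,e^{-2\delta(t-T_2)} .
\]
Let $E=\|z-z_*\|^2+|\xi|^2$. As $\|z_p-z_*\|\le C|\theta|$ and $(V+\theta^2)(T_2)\le C$, it follows that
\begin{equation}\label{late}
E(t)\le CE(T_2)e^{-2\delta(t-T_2)},\qquad t\ge T_2 .
\end{equation}

\emph{Step 4: the initial interval.} By \eqref{abs} and the smoothness of $f$,
\[
(z-z_*)\big(f(x,z)-f(x,z_*)\big)\le C(z-z_*)^2\qquad\text{for all real }z .
\]
The equations of the controller, and the bounds on $\tilde y$ and $\hat z$, give
\[
\|u-u_{p_*}\|_{\Gamma_c}\le C|\xi|,\qquad|\dot\xi|\le C\big(|\xi|+\|z-z_*\|_{\Gamma_o}\big).
\]
Hence the energy identity for $z-z_*$ implies
\[
\dot E\le-2\|\nabla(z-z_*)\|^2+CE+C|\xi|\,\|z-z_*\|_{\partial\Omega}\le CE,
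\]
where the last step uses \eqref{trace}. So $E(t)\le e^{CT_2}E(0)$ on $[0,T_2]$. Together with \eqref{late}, this proves \eqref{decay}.
\end{proof}

\begin{remark}
No hysteresis is needed in \eqref{sup}. An intermediate value of $\alpha(\rho)$ can occur after the transient only when $V\le V_0$, and there every slow motion of $p$ is harmless. The gains and $N$ are given by explicit formulas. In contrast, $\eta_1$ is obtained by compactness, and we give no bounds on $1/\eps$ or $M$, which may be very large.
\end{remark}

\section{Conditions for global stabilizability}\label{sec:crit}
\subsection{1D equation: necessary and sufficient condition}
Let $f$ be smooth and satisfy \eqref{abs}. We now specialize \eqref{pde} to
\begin{equation}\label{1D}
z_t=z_{xx}+f(x,z),\qquad z_x(0,t)=0,\quad z_x(1,t)=u(t),\qquad y(t)=z(x_0,t),
\end{equation}
where $x\in(0,1)$ and $x_0$ is either $0$ or $1$. For $p\in\mathbb R$, let $z_p$ be the maximal solution in $[0,1]$ of the initial value problem
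\begin{equation}\label{shoot}
z_p''+f(x,z_p)=0,\qquad z_p(0)=p,\quad z_p'(0)=0 .
\end{equation}
Take $R_2$ such that $zf(x,z)<0$ for $|z|\ge R_2$. Once $z_p\ge R_2$ and $z_p'\ge0$, the function $z_p$ stays convex and increasing. The symmetric statement holds below $-R_2$. So either $z_p$ exists on $[0,1]$, or $z_p$ and $z_p'$ both tend to $+\infty$, or both tend to $-\infty$, at some $x_p\le1$. Define
\[
S(p)=\begin{cases}z_p'(1)&\text{if }z_p\text{ exists on }[0,1],\\ \pm\infty&\text{if }z_p\to\pm\infty .\end{cases}
\]
The set $\mathcal I=\{p:|S(p)|<\infty\}$ is open, and $S$ is smooth on it. The steady states of \eqref{1D} are exactly the functions $z_p$ with $p\in\mathcal I$, and their inputs are $S(p)$.

The map $S:\mathbb R\to[-\infty,\infty]$ is continuous. Indeed, let $S(p)=+\infty$ and $K>0$. At some $x_1<x_p$ we have $z_p>R_2$ and $z_p'>K$. These inequalities hold at $x_1$ for nearby parameters too, and for them convexity gives $S>K$. The case $S(p)=-\infty$ is symmetric. Also, $S(p)\ge k_1p^m-k_0$ for $p\ge R_2$, and symmetrically for $p\le-R_2$. Thus $S(p)\to\pm\infty$ as $p\to\pm\infty$.

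\begin{theorem}\label{thm:1D}
Consider \eqref{1D} subject to \eqref{abs}. Let $z_*=z_{p_*}$, $p_*\in\mathcal I$, be a steady state, and let $-\infty\le U_-<S(p_*)<U_+\le\infty$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] For every $z_0\in C[0,1]$ there is a locally bounded measurable input with $U_-\le u(t)\le U_+$ such that $\inf_{t\ge0}\|z(\cdot,t)-z_*\|=0$.
\item[(ii)] The shooting map satisfies
\begin{equation}\label{crit}
S(p)<U_+\ \text{ for all }p<p_*,\qquad S(p)>U_-\ \text{ for all }p>p_* .
\end{equation}
\item[(iii)] For every $\delta>0$ there is a finite-dimensional controller $\dot\xi=\mathcal G(\xi,y)$, $u=\mathcal H(\xi)$, where $\mathcal G,\mathcal H$ are smooth and $\mathcal H$ takes values in a compact subset of $(U_-,U_+)$, with the following property. For every $R>0$ there is $M$ such that \eqref{decay} holds for all $z_0\in C[0,1]$ and $|\xi(0)|\le R$.
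\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (iii) implies (i).

\emph{(i) implies (ii).} Suppose that $S(p)\ge U_+$ for some $p<p_*$. The function $z_p$ is bounded below, so we can take $z_0\le z_p$ on the interval where $z_p$ exists. Let $u$ be any admissible input. If $S(p)$ is finite, then $z_p$ is a supersolution, and $z(\cdot,t)\le z_p$. If $S(p)=+\infty$, fix $T>0$ and take $x_1<x_p$ so close to $x_p$ that $z_p(x_1)>\max_{[0,1]\times[0,T]}z$. Comparison on $[0,x_1]\times[0,T]$ gives $z\le z_p$ there.

In both cases $z(x,t)\le z_p(x)<z_*(x)$ on a fixed interval $[0,x_2]$, $x_2>0$, for all $t$. So $\|z(\cdot,t)-z_*\|$ is bounded away from zero, contrary to (i). The second inequality in \eqref{crit} is proved symmetrically.

\emph{(ii) implies (iii).} We verify (A1) and (A2). The map $S$ attains its maximum on $(-\infty,p_*]$ and its minimum on $[p_*,\infty)$. By \eqref{crit} and Sard's theorem, there are regular values $u_a,u_b$ of $S|_{\mathcal I}$ such that
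\[
U_-<u_a<\min_{p\ge p_*}S(p),\qquad\max_{p\le p_*}S(p)<u_b<U_+ .
\]
Let $a$ be the largest solution of $S(p)=u_a$, and let $b$ be the smallest solution of $S(p)=u_b$. Then $a<p_*<b$, $S>u_a$ on $(a,\infty)$ and $S<u_b$ on $(-\infty,b)$. In particular, $[a,b]\subset\mathcal I$, and the inputs $u_p=S(p)$ satisfy $u_a<u_p<u_b$ for $a<p<b$. The Sturm--Liouville eigenvalues $\lambda_1(p)<\lambda_2(p)<\dots$ are simple, so the eigenpairs can be chosen smooth in $p$. Since $\lambda_n(p)\ge(n-1)^2\pi^2-\bar g$, (A1) holds.

The minimal steady state with input $u_b$ is some $z_p$ with $S(p)=u_b$. It lies below $z_b$, so $p\le b$, and therefore $p=b$. In the same way $z_a$ is maximal for $u_a$.

Next we show that $\lambda_1(b)>0$. Take $\phi_1=\phi_1(\cdot,b)>0$ on $[0,1]$. If $\lambda_1(b)<0$, then for small $\tau>0$
\[
(z_b-\tau\phi_1)''+f(x,z_b-\tau\phi_1)=\tau\lambda_1(b)\phi_1+O(\tau^2)<0 .
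\]
So $z_b-\tau\phi_1$ is a supersolution for the input $u_b$, and it lies above $-Z$. It then bounds $z^\uparrow$ from above, which contradicts $z^\uparrow\to z_b$. Let $\varphi=\partial_pz_p|_{p=b}$, so that
\[
\varphi''+g_b\varphi=0,\qquad\varphi(0)=1,\quad\varphi'(0)=0,\quad\varphi'(1)=S'(b)\ne0 .
\]
If $\lambda_1(b)=0$, then $\phi_1$ is proportional to $\varphi$, which is impossible since $\phi_1'(1)=0$. Hence $\lambda_1(b)>0$, and symmetrically $\lambda_1(a)>0$.

It remains to prove $z_a<z_b$. If $\varphi(x_1)=0$ for some $x_1\in(0,1]$, let $\tilde\varphi$ equal $\varphi$ on $[0,x_1]$ and zero elsewhere. Then $\int_0^1(\tilde\varphi'^2-g_b\tilde\varphi^2)dx=0$, contrary to $\lambda_1(b)>0$. So $\varphi>0$ on $[0,1]$, and $z_p<z_b$ on $[0,1]$ for $p$ slightly smaller than $b$. Suppose that this inequality fails for some $p\in[a,b)$, and take the largest such $p$. Then $z_b-z_p\ge0$ has a zero, which is not at $x=0$. An interior zero would be a double zero, forcing $z_p\equiv z_b$. A zero at $x=1$ would give $u_b-S(p)=(z_b-z_p)'(1)\le0$. Both are impossible.

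Thus (A2) holds, and Theorem \ref{thm:main} yields (iii), with $\mathcal H$ taking values in $[u_a,u_b]$.
\end{proof}

\begin{remark}
Without input constraints, all steady states of \eqref{1D} are globally stabilizable if and only if $\mathcal I$ is an interval. Indeed, in that case $S=-\infty$ to the left of $\mathcal I$ and $S=+\infty$ to the right of it, so \eqref{crit} holds. Conversely, let $p_1<p<p_2$ with $p_1,p_2\in\mathcal I$. If $S(p)=+\infty$, the target $z_{p_2}$ is excluded, and if $S(p)=-\infty$, the target $z_{p_1}$ is excluded. So the connectedness condition of \cite{CT04} is exactly the condition for global output-feedback stabilizability of all steady states.
\end{remark}

\subsection{Allen--Cahn equation in any dimension}
For $q>0$, consider
\begin{equation}\label{AC}
z_t=\Delta z+q(z-z^3)\ \text{ in }\Omega,\qquad\partial_nz+\beta z=u\ \text{ on }\partial\Omega,\qquad y=z|_{\Gamma_o}.
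\end{equation}
For $|p|\le1$, let $\Phi_p$ solve $\Phi''+q(\Phi-\Phi^3)=0$, $\Phi(0)=p$, $\Phi'(0)=0$. Then $\Phi_{\pm1}\equiv\pm1$, and
\begin{equation}\label{energy}
(\Phi_p')^2=\tfrac q2\big[(1-\Phi_p^2)^2-(1-p^2)^2\big],\qquad|\Phi_p|\le|p|\quad\text{on }\mathbb R .
\end{equation}

\begin{theorem}\label{thm:AC}
Consider \eqref{AC} with $d\ge1$, $q>0$, $\beta\ge\sqrt{2q}$ and any nonempty open $\Gamma_o\subset\partial\Omega$. For every $\delta>0$ there is a controller \eqref{obs}, \eqref{sup} with $|u|\le\beta$ such that the conclusion \eqref{decay} of Theorem \ref{thm:main} holds for $z_*=0$.
\end{theorem}
\begin{proof}
Take $z_p(x)=\Phi_p(x_1)$, where $x_1$ is the first coordinate, with $[a,b]=[-1,1]$ and $p_*=0$. The map $p\mapsto z_p\in C(\bar\Omega)$ is holomorphic near $[-1,1]$. So the operators $\Delta+q(1-3z_p^2)$ form a self-adjoint holomorphic family of type (A) with compact resolvent. By \cite[Ch.~VII, Theorem 3.9]{Kato}, such a family has eigenvalues and a complete orthonormal system of eigenfunctions that are analytic on the whole interval. As the operators are real, the eigenfunctions can be taken real. They are smooth in $(x,p)$ by elliptic regularity. Since $|\lambda_n'(p)|\le\max|\partial_pg_p|$, we have $\min_p\lambda_n(p)\to\infty$. This proves (A1).

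At $p=\pm1$ we have $z_p=\pm1$, $u_p=\pm\beta$ and $g_p=-2q$, so $\underline\lambda(\pm1)>0$. For $|p|<1$, \eqref{energy} gives
\[
|\nabla z_p|<\sqrt{q/2}\,(1-z_p^2)\le\sqrt{2q}\,(1-|z_p|)\le\beta(1-|z_p|),
\]
and therefore $|u_p|=|\partial_nz_p+\beta z_p|<\beta$.

Let $z$ be any steady state with input $\beta$. At an interior minimum of $z$ we have $z-z^3\le0$, and at a boundary minimum we have $\beta z\ge\beta$. In both cases $z\ge-1=z_{-1}$. Let $p$ be the largest number in $[-1,1]$ such that $z_s\le z$ for all $s\in[-1,p]$. If $p<1$, then $z-z_p\ge0$ has a zero in $\bar\Omega$. By the strong maximum principle it has a zero on $\partial\Omega$. At this point $\partial_n(z-z_p)\le0$, whereas the boundary conditions give $\partial_n(z-z_p)=\beta-u_p>0$. Hence $p=1$ and $z\ge1$. So $z_1$ is minimal for the input $\beta$, and by symmetry $z_{-1}$ is maximal for $-\beta$. Thus (A2) holds, and Theorem \ref{thm:main} applies.
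\end{proof}

\begin{remark}
If $\Gamma_o=\partial\Omega$, the theorem also gives global stabilization under Neumann actuation, by applying the flux $u-\beta y$. For $d\ge2$ the controller state is finite-dimensional, while $u$ and $y$ are functions on the boundary.
\end{remark}

\section{Example: bistable reactions in a rod}
Consider first \eqref{1D} with $f=q(z-z^3)$. The zero state has $\lceil\sqrt q/\pi\rceil$ unstable modes, and the states $z\equiv\pm1$ are stable for $u=0$. By \eqref{energy}, $|S(p)|<\sqrt{q/2}$ for $|p|\le1$. By convexity, $S(p)>0$ for $p>1$, and symmetrically $S(p)<0$ for $p<-1$. So every equilibrium of the free equation has $|p_*|\le1$ and satisfies \eqref{crit} with $U_\pm=\pm\sqrt{q/2}$. Consequently, for every $q>0$, \emph{each equilibrium is globally stabilizable with any decay rate}, by one input bounded by $\sqrt{q/2}$ and one boundary measurement.

This saturation level is asymptotically sharp for the target $z_*=0$. For $-1<p<0$, the first zero of $z_p$ is at $\tau(p)/\sqrt q$, where $\tau$ is continuous and independent of $q$, $\tau(0^-)=\pi/2$ and $\tau(-1^+)=\infty$. Hence for $q>\pi^2/4$ there is $p_q\in(-1,0)$ for which this zero is at $x=1$, and $p_q\to-1$ as $q\to\infty$. By \eqref{energy},
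\[
S(p_q)=\sqrt{q/2}\,\sqrt{1-(1-p_q^2)^2}.
\]
By Theorem \ref{thm:1D}, for each $c\in(0,1)$ and all large $q$, the constraint $|u|\le c\sqrt{q/2}$ rules out global stabilization of zero.

Consider next the Nagumo nonlinearity $f=qz(1-z)(z-\kappa)$, $0<\kappa<1/2$, without input constraints. The primitive $\Psi(z)=\int_0^zf(s)ds$ has its strict global maximum at $1$, and $\frac12(z_p')^2+\Psi(z_p)=\Psi(p)$. So $z_p<1$ and $S(p)<+\infty$ for $p<1$, while $S(p)>0$ for $p>1$. The state $z\equiv1$ is therefore globally stabilizable for every $q$. Now take $p\in(\kappa,1)$ with $\Psi(p)>0$. The solution of the ODE in \eqref{shoot} decreases to $-\infty$ over the distance
\[
\int_{-\infty}^p\big(2\Psi(p)-2\Psi(z)\big)^{-1/2}dz=\text{const}\cdot q^{-1/2}.
\]
For large $q$ we get $S(p)=-\infty$. Then neither $z\equiv\kappa$ nor the locally stable state $z\equiv0$ can be globally stabilized, whatever the size of the input.

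\section{Conclusion}
For 1D heat equations with superlinear absorption, global stabilizability by one saturated Neumann input was characterized through the shooting map. Whenever it is possible, it is achieved with any decay rate by a smooth finite-dimensional output feedback. In higher dimensions only sufficient conditions were obtained, and they were verified for the Allen--Cahn equation with actuation on the whole boundary. A necessary and sufficient condition for $d\ge2$ and quantitative bounds on the overshoot remain open.

\begin{thebibliography}{99}\small
\bibitem{Arm} E.~S. Armstrong. An extension of Bass' algorithm for stabilizing linear continuous constant systems. \emph{IEEE Trans. Automat. Control}, 20:153--154, 1975.
\bibitem{AT14} A. Azouani and E.~S. Titi. Feedback control of nonlinear dissipative systems by finite determining parameters: a reaction-diffusion paradigm. \emph{Evol. Equ. Control Theory}, 3:579--594, 2014.
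\bibitem{Balas} M.~J. Balas. Finite-dimensional controllers for linear distributed parameter systems: exponential stability using residual mode filters. \emph{J. Math. Anal. Appl.}, 133:283--296, 1988.
\bibitem{CT04} J.-M. Coron and E. Tr\'elat. Global steady-state controllability of one-dimensional semilinear heat equations. \emph{SIAM J. Control Optim.}, 43:549--569, 2004.
\bibitem{Curtain} R. Curtain. Finite-dimensional compensator design for parabolic distributed systems with point sensors and boundary input. \emph{IEEE Trans. Automat. Control}, 27:98--104, 1982.
\bibitem{KK19} I. Karafyllis and M. Krstic. Small-gain-based boundary feedback design for global exponential stabilization of 1-D semilinear parabolic PDEs. \emph{SIAM J. Control Optim.}, 57, 2019. arXiv:1809.04039.
\bibitem{Kato} T. Kato. \emph{Perturbation Theory for Linear Operators}. Springer, 2nd edition, 1976.
\bibitem{KF20} R. Katz and E. Fridman. Constructive method for finite-dimensional observer-based control of 1-D parabolic PDEs. \emph{Automatica}, 122, 2020.
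\bibitem{KF} R. Katz and E. Fridman. Delayed finite-dimensional observer-based control of 1D parabolic PDEs via reduced-order LMIs. \emph{Automatica}, 142, 2022. arXiv:2011.10780.
\bibitem{KF22} R. Katz and E. Fridman. Global finite-dimensional observer-based stabilization of a semilinear heat equation with large input delay. \emph{Systems Control Lett.}, 165, 2022. arXiv:2112.14223.
\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. AMS, 1968.
\bibitem{LP22} H. Lhachemi and C. Prieur. Finite-dimensional observer-based boundary stabilization of reaction-diffusion equations with either a Dirichlet or Neumann boundary measurement. \emph{Automatica}, 135, 2022.
\bibitem{LZHP} K. Liu, H.-C. Zhou, Z.-J. Han and X. Peng. Observer design and boundary output feedback stabilization for semilinear parabolic system over general multidimensional domain. arXiv:2601.11948, 2026.
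\bibitem{Nittka} R. Nittka. Inhomogeneous parabolic Neumann problems. \emph{Czechoslovak Math. J.}, 64:703--742, 2014.
\bibitem{PTZ} C. Pouchol, E. Tr\'elat and E. Zuazua. Phase portrait control for 1D monostable and bistable reaction-diffusion equations. \emph{Nonlinearity}, 32:884--909, 2019.
\bibitem{PT11} C. Prieur and A.~R. Teel. Uniting local and global output feedback controllers. \emph{IEEE Trans. Automat. Control}, 56:1636--1649, 2011.
\bibitem{Rod} S.~S. Rodrigues. Semiglobal exponential stabilization of nonautonomous semilinear parabolic-like systems. arXiv:1903.07667, 2019.
\bibitem{RZ} D. Ruiz-Balet and E. Zuazua. Control under constraints for multi-dimensional reaction-diffusion monostable and bistable equations. \emph{J. Math. Pures Appl.}, 143:345--375, 2020.
\bibitem{ST07} R.~G. Sanfelice and A.~R. Teel. A ``throw-and-catch'' hybrid control strategy for robust global stabilization of nonlinear systems. In \emph{Proc. American Control Conference}, 2007.
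\bibitem{Satt} D.~H. Sattinger. Monotone methods in nonlinear elliptic and parabolic boundary value problems. \emph{Indiana Univ. Math. J.}, 21:979--1000, 1972.
\bibitem{SS87} J.-C. Saut and B. Scheurer. Unique continuation for some evolution equations. \emph{J. Differential Equations}, 66:118--139, 1987.
\bibitem{SF25} A. Selivanov and E. Fridman. Output-feedback control of the semilinear heat equation via the $L^2$ residue separation and harmonic inequality. arXiv:2501.16041, 2025.
\bibitem{WF25} P. Wang and E. Fridman. Constructive boundary observer-based control of high-dimensional semilinear heat equations. arXiv:2512.05547, 2025.
\bibitem{XXZ26} S. Xiang, Y. Xiao and C. Zhang. Quantitative rapid boundary stabilization via modal decomposition and its application to the Allen--Cahn equation. arXiv:2607.03031, 2026.
\bibitem{XZ25} Y. Xiao and C. Zhang. Rapid boundary stabilization of 1D nonlinear parabolic equations. arXiv:2510.03740, 2025.
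\end{thebibliography}
\end{document}
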